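# A convergent functional renormalization hierarchy for wave propagation in random media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sequence of closed renormalization group equations for the effective dielectric constant of a Gaussian random medium. The first is the equation of Lamagna and Calzetta. The $N$-th has a unique global causal solution, which is exact through $N$ loops and also in the limit of strong disorder. We prove that these solutions converge to the exact effective dielectric constant at every momentum and every disorder strength, with explicit error bounds for absorbing media. Convergence extends to lossless media wherever the exact quantity is defined, and it is geometric in periodic samples. For overlapping spheres we show that the first equation misses part of the two-loop logarithm, which the second restores.

## 1. Introduction

Our aim is to turn the functional renormalization group (FRG) for waves in disordered media into a method whose error is known and can be made arbitrarily small. The model is the three-dimensional Helmholtz equation $[\Delta+\omega^2\epsilon(\mathbf x)]\phi=-j$. We measure lengths in units of the correlation length $R$ and write
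$$\omega^2R^2\epsilon(\mathbf x)=z+Q\,\xi(\mathbf x),\qquad z=Qe+i\eta .$$
Here $\xi$ is a stationary Gaussian field of unit variance, $Q>0$ is the generalized Reynolds number, $e$ is the scaled mean dielectric constant and $\eta$ is the loss. In momentum space the mean Green function is
$$g(p,z)=\frac1{p^2-F(p,z)},\tag{1}$$
and $F/\omega^2R^2$ is the effective dielectric constant.

Lamagna and Calzetta [1] integrate out the modes of $\xi$ in order of decreasing momentum $X(t)$, $0\le t\le1$, and keep the first term of a gradient expansion. At $p=0$ they obtain
$$\Big[\partial_t-\tfrac12\partial_e^2\Big]F=\frac{(\partial_eF)^2}{X^2(t)-F},\qquad F|_{t=0}=Qe .\tag{2}$$
They find numerically that its solution is close to a self-consistent two-loop result for $Q\le1$. They give no estimate of its distance from the true $F$.

Several systematic schemes go beyond approximations of this kind. The scheme of Blaizot, Méndez-Galain and Wschebor [2] closes the vertex hierarchy by treating the loop mode as a uniform background. The multiloop FRG [3] sums the parquet diagrams, and there is strong numerical evidence that the derivative expansion converges [4]. The closest idea to ours is the momentum average hierarchy for polarons [5]. It treats propagators with few phonons exactly, simplifies the others, and is exact at weak and at strong coupling. Its accuracy is assessed by sum rules and numerical comparison. Rigorous work on random Schrödinger operators [6–8] goes much further than we do on transport, but it requires weak disorder and does not concern FRG truncations. We know of no earlier convergence proof or error bound for an FRG calculation of $F$.

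Our starting point is that (2) is the exact solution of a modified problem, in which the wave recoils only against the hardest mode currently excited. This parallels the known relation between local potential equations and hierarchical models [9]. Letting the wave recoil against the $N$ hardest modes again gives a closed flow, now for an operator. Its output $F_N$ has the following properties.

- It is causal, and the flow has a unique global solution for every $Q$ (Theorem 1).
- It is exact through $N$ loops, and exact as $Q\to\infty$ at fixed $N$ (Theorem 2).
- It converges to $F$ for every $Q$. If the loss is any fixed fraction of the disorder broadening, the level needed is independent of $Q$, apart from a term $\log\log(1/Q)$ (Theorem 2).
- It determines $F$ in lossless media (Corollary 3).

Section 2 sets up the formalism, and Section 3 derives the flow equations. Section 4 proves convergence. Section 5 treats the overlapping spheres of [1], and Section 6 lists what remains open. The weak disorder estimate is proved in the Appendix.

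## 2. The Fock space formalism

We represent the disorder average as a vacuum expectation value, as in [10, 11]. Let $\xi$ be centered, with continuous sample paths and covariance $C(x)=\int e^{iq\cdot x}\mu(dq)$, where $\mu$ is a probability measure. We allow $\mu$ to have atoms, which covers periodic samples.

Label the modes by $y=(t,n)\in[0,1]\times S^2$, with normalized measure $dy=dt\,dn$. Choose a map $q(y)$ with law $\mu$ such that $|q(y)|=X(t)$ is nonincreasing in $t$. For an isotropic medium $q=X(t)n$, and $t$ is the flow time of [1]. A mode with smaller $t$ is called *harder*, and one with larger $t$ *softer*.

The Fock space is $\mathcal F=\bigoplus_{k\geq0}\mathcal F^k$, with vacuum $\Omega$. The sector $\mathcal F^k$ consists of square integrable functions of sets $\sigma$ of $k$ modes. The operators
$$(a^\dagger\psi)(\sigma)=\sum_{y\in\sigma}\psi(\sigma\setminus y),\qquad (a\psi)(\sigma)=\int dy\,\psi(\sigma\cup y)$$
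have norm at most $\sqrt k$ between $\mathcal F^{k-1}$ and $\mathcal F^k$. We write $\mathcal F_t$ for the Fock space of the modes harder than $t$, $\Pi_t$ for the projection onto it, and $a_t,a_t^\dagger$ for the corresponding operators. Set
$$K(\sigma)=\Big|p-\sum_{y\in\sigma}q(y)\Big|^2,\qquad H=K-Q(a+a^\dagger).$$

Two standard facts remain true if $K$ is replaced by any real function of $\sigma$, and if $H$ is compressed to $\mathcal F_t$ or to the sectors $k\ge k_0$.

First, $H$ is essentially self-adjoint on vectors with finitely many components, each in the domain of $K$. Indeed, $H^*\psi=\pm i\psi$ implies
$$\sum_{k\le n}\|\psi_k\|^2\le Q\sqrt{n+1}\,\|\psi_n\|\|\psi_{n+1}\|.$$
Since $\sum(n+1)^{-1/2}=\infty$, this forces $\psi=0$.

Second, on $\mathcal F^k$ the $m$-th term of the Dyson series for $e^{-isH}$ has norm at most
$$\frac{(2Q|s|)^m}{m!}\sqrt{\frac{(k+m)!}{k!}} .\tag{3}$$
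The series therefore converges for every $s$. Its sum is $e^{-isH}$, as one sees by cutting off the number of modes and removing the cutoff.

For $\eta>0$ the mean Green function is
$$g(p,z)=\langle\Omega,(H-z)^{-1}\Omega\rangle .\tag{4}$$
To check this, restrict $\xi$ to a ball and expand $\exp[-is(-\Delta-Q\xi)]$ in its Dyson series. Each Wick pairing is an average over momenta of a product of contractions. The $m$-th term applied to a unit vector thus has root mean square norm at most $(Q|s|)^m\sqrt{(2m-1)!!}/m!$, and we may average term by term.

Almost surely $\xi$ grows at most logarithmically, so $-\Delta-Q\xi$ is essentially self-adjoint on $C_c^\infty$ [12]. The ball can then be enlarged to all of space, by strong resolvent convergence and dominated convergence. The resulting diagrams are those of $\langle\Omega,e^{-isH}\Omega\rangle$, and a Laplace transform in $s$ gives (4).

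## 3. The FRG flow equations

### 3.1. The closure at level $N$

Fix $N\ge1$ and $p$. The running quantity is an operator $\Sigma_t(z)$ on $\mathcal F_t^{N-1}$, extended by zero to $\mathcal F^{N-1}$. Primes denote derivatives in $z$.

For a mode $y=(\tau,n)$ define the dressed propagator on $\mathcal F_\tau^{N-1}$,
$$G_y=\big[K^y-z-\Sigma_\tau(z)\big]^{-1},\qquad K^y(\sigma)=K(\sigma\cup y).$$
For $\varphi\in\mathcal F^{N-1}$ define $\varphi_y\in\mathcal F_\tau^{N-2}$ by $\varphi_y(\sigma)=\varphi(\sigma\cup y)$. For $N=1$ put $\varphi_y=0$. Every nonempty set has one softest mode, so
$$\int dy\,\|\varphi_y\|^2\le\|\varphi\|^2 .\tag{5}$$
The dressed vertices are
$$b_y\varphi=(1+\Sigma_\tau')\Pi_\tau\varphi+a_\tau^\dagger\varphi_y,\qquad \tilde b_y\varphi=(1+\Sigma_\tau')^*\Pi_\tau\varphi+a_\tau^\dagger\varphi_y .$$
The **flow equation of level $N$** requires that, for all $\chi,\varphi\in\mathcal F^{N-1}$,
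$$\boxed{\ \langle\chi,\Sigma_t\varphi\rangle=Q^2\int_0^td\tau\Big[\tfrac12\langle\chi,\Sigma_\tau''\varphi\rangle+\int dn\,\langle\tilde b_y\chi,\,G_y\,b_y\varphi\rangle\Big].\ }\tag{6}$$

This equation is closed. Between states whose modes have already been integrated out it reads
$$\partial_t\Sigma=Q^2\Big[\tfrac12\Sigma''+(1+\Sigma')\int dn\,G_y\,(1+\Sigma')\Big].$$
The terms containing $\varphi_y$ or $\chi_y$ supply the matrix elements of each newly admitted mode. They have the form of the creation, annihilation and gauge integrals of quantum stochastic calculus [13].

At $t=1$ we obtain $F_N$ from a finite continued fraction:
$$S_{N-1}=\Sigma_1,\qquad S_{k-1}=Q^2a\,(K-z-S_k)^{-1}a^\dagger\ \text{ on }\mathcal F^{k-1},\qquad F_N=z+S_0 .\tag{7}$$

For $N=1$, $\Sigma_t$ is a number. If also $p=0$, then $K^y=X^2(\tau)$ and $Q\partial_z=\partial_e$. Equation (6) for $z+\Sigma_t$ is then exactly (2), with $Qe$ continued to $z$.

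We call a solution *causal* if it is weakly measurable in $t$, analytic for $\eta>0$, bounded uniformly for $0\le t\le1$ and $\eta\ge1$, and satisfies $\operatorname{Im}\Sigma_t\ge0$. For such a solution $G_y$ exists and $\|G_y\|\le1/\eta$.

Let $K_N(\sigma)$ be $K$ evaluated on the $N$ hardest modes of $\sigma$, or on all of $\sigma$ if $|\sigma|\le N$. Put $H_N=K_N-Q(a+a^\dagger)$.

**Theorem 1.** *For every $N\ge1$, $Q>0$ and $p$, equation (6) has exactly one causal solution. The function (7) satisfies*
$$g_N(p,z):=\frac1{p^2-F_N(p,z)}=\langle\Omega,(H_N-z)^{-1}\Omega\rangle .\tag{8}$$
*In particular, $F_N$ is analytic for $\eta>0$ and $\operatorname{Im}F_N\ge\eta$.*

### 3.2. Existence

Let $\mathcal R_t$ be the resolvent at $z$ of $H_N$ compressed to $\bigoplus_{k\ge N}\mathcal F^k_t$. On $\mathcal F_t^{N-1}$ define
$$\Sigma_t=Q^2a_t\mathcal R_ta_t^\dagger .\tag{9}$$
This operator is analytic, with $\operatorname{Im}\Sigma_t\ge0$ and $\|\Sigma_t\|\le NQ^2/\eta$. Eliminating the sectors one at a time by the block inversion formula gives (8), with $F_N$ as in (7). It remains to verify (6).

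Fix $y=(\tau,n)$. Let $w=Q\mathcal R_\tau a^\dagger_\tau$ map $\mathcal F_\tau^{N-1}$ to the higher sectors, and let $\tilde w=Qa_\tau\mathcal R_\tau$ map them back to $\mathcal F_\tau^{N-1}$. Differentiating (9) gives
$$\Sigma_\tau'=\tilde ww,\qquad \Sigma''_\tau=2\tilde w\mathcal R_\tau w .\tag{10}$$

Let $\mathcal R_y$ be the resolvent of $K_N(\sigma\cup y)-Q(a_\tau+a^\dagger_\tau)$ compressed to $\bigoplus_{k\ge N-1}\mathcal F_\tau^k$. The mode $y$ is softer than all of $\sigma$. Hence $K_N(\sigma\cup y)$ equals $K^y(\sigma)$ when $|\sigma|=N-1$, and equals $K_N(\sigma)$ when $|\sigma|\ge N$. This is the property that closes the flow. Block inversion gives
$$\mathcal R_y=\mathcal R_\tau+(1+w)\,G_y\,(1+\tilde w),\tag{11}$$
where $1$ denotes the projection onto $\mathcal F_\tau^{N-1}$.

Now expand $\langle\chi,\Sigma_t\varphi\rangle$ in powers of $Q$. The term of order $m\ge2$ is a finite sum of absolutely convergent integrals over histories $\sigma_0,\dots,\sigma_m$. Consecutive sets differ by one mode, $|\sigma_0|=|\sigma_m|=N-1$, and $|\sigma_j|\ge N$ for $0<j<m$. Each mode that occurs is integrated once over the modes harder than $t$, and the integrand is
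$$Q^m\,\overline{\chi(\sigma_m)}\prod_{0<j<m}\big(K_N(\sigma_j)-z\big)^{-1}\varphi(\sigma_0).$$

Almost every history has a unique softest mode $y=(\tau,n)$. We integrate over it last, so that all other modes are harder than $\tau$. It is present during one interval of steps, which contains at least one interior step. It can enter in three ways.

1. It is created in the first step. The other modes are then in the state $Q\Pi_\tau\varphi$.
2. It is created later. Summing over the preceding steps gives $Qw\Pi_\tau\varphi$.
3. It belongs to $\sigma_0$. The first step must then create a harder mode, which gives $Qa^\dagger_\tau\varphi_y$.

While $y$ is present, the sum over interior steps is the expansion of $\mathcal R_y$. There are three corresponding ways for $y$ to leave. Thus, order by order,
$$\langle\chi,\Sigma_t\varphi\rangle=Q^2\!\int_{\tau<t}\!dy\,\Big\langle(1+\tilde w^*)\Pi_\tau\chi+a_\tau^\dagger\chi_y,\ \mathcal R_y\big[(1+w)\Pi_\tau\varphi+a_\tau^\dagger\varphi_y\big]\Big\rangle .\tag{12}$$

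The power series in $Q$ need not converge, so we sum (12) in the variable $s$. Each resolvent has the form $i\int_0^\infty ds\,e^{isz}e^{-isH}$, and products of resolvents correspond to convolutions in $s$. The identity at each order is therefore the Laplace transform of an identity between Dyson terms.

By (3), the Dyson series on both sides converge absolutely and uniformly for bounded $s$. On the right they are dominated by a constant times $(\|\chi\|+\|\chi_y\|)(\|\varphi\|+\|\varphi_y\|)$, which is integrable by (5). Their sums are matrix elements of convolutions of at most three unitary groups, so they grow at most polynomially in $s$. Transforming back proves (12) exactly, for all $Q$ and all $\eta>0$.

Finally insert (11) into (12) and use (10). The term $\mathcal R_\tau$ gives $\frac12\langle\chi,\Sigma''_\tau\varphi\rangle$. The other term gives $\langle\tilde b_y\chi,G_yb_y\varphi\rangle$. This is (6).

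### 3.3. Uniqueness

Let $D_t$ be the difference of two causal solutions. We work in the half plane $h:=\eta-2>0$. There Cauchy's estimate bounds $\Sigma'_t$ uniformly for both solutions. By (5), $\int dy\,\|b_y\varphi\|^2\le c\|\varphi\|^2$, and likewise for $\tilde b_y$.

For $\beta>0$ set
$$m_k=\sup_{t,z}\,e^{-\beta t}h^k\|D_t(z)\| .$$
Then $m_0\le\sup\|D\|<\infty$. Cauchy's estimate on a disc of radius $h/(k+2)$ gives
$$\|D_t^{(j)}\|\le 3\,j!\,(k+2)^j\,h^{-k-j}e^{\beta t}m_k,\qquad j=1,2.$$

Subtract the two copies of (6). The two propagators differ by $G_yD_\tau\hat G_y$, where the hat refers to the second solution, and each has norm at most $1/h$. The Cauchy–Schwarz inequality in $y$ gives
$$\|D_t\|\le c\Big[\int_0^t\|D_\tau''\|\,d\tau+\frac1h\Big(\int_0^t\|D'_\tau\|^2d\tau\Big)^{1/2}+\frac1{h^2}\sup_{\tau\le t}\|D_\tau\|\Big].$$
It follows that
$$m_{k+2}\le c_1\big[1+(k+2)^2/\beta\big]m_k,$$
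with $c_1$ independent of $k$ and $\beta$.

Take $\beta=2j$ and iterate $j$ times. This gives $\|D_t(z)\|\le(c_2j/h^2)^j\sup\|D\|$ for every $j\ge1$. Choosing $j$ as the integer part of $h^2/(3c_2)$ shows that $D_t=O(e^{-c_3h^2})$, uniformly in $\operatorname{Re}z$.

So for each $\lambda>0$ the function $e^{-i\lambda(z-2i)}D_t(z)$ is bounded in the half plane. The Phragmén–Lindelöf principle gives $\|D_t(z)\|\le e^{-\lambda h}\sup\|D\|$. Letting $\lambda\to\infty$ and using analyticity, we get $D=0$. This completes the proof of Theorem 1. ∎

## 4. Convergence of the effective dielectric constant

### 4.1. Error bounds

**Theorem 2.** *The following hold for all $N\ge1$, $Q>0$, $p$ and $z$ with $\eta>0$.*

*(a) Level $N$ is exact through $N$ loops:*
$$|F-F_N|\le2\,(N+1)!\;\frac{Q^{2N+2}}{\eta^{2N+1}} .$$

*(b) The hierarchy converges at any disorder strength:*
$$|F-F_N|\le Q\sqrt{N+1}\,\Big(1+\frac{Q^2}{\eta^2}\Big)\Big(1+\frac{2\eta}{Q\sqrt{N+1}}\Big)^{-\lfloor N/2\rfloor}.$$

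*(c) Suppose $C\in L^1(\mathbb R^3)$. Put $A=\frac12+\|C\|_1/4\pi$, $J=\lceil\log_2\log_2(2+1/Q)\rceil$ and $M=\lfloor(N-J)/3\rfloor$. If $M\ge1$ and $\gamma\ge AQ^2/\eta$, then*
$$|F-F_N|\le2400\,AQ^2\,(1+32\gamma)^2\Big(1+\frac{\gamma M}{1+\gamma}\Big)^{-1/(69\gamma)} .$$

*(d) For fixed $N$, $p$ and $\zeta$ with $\operatorname{Im}\zeta>0$, we have $(F-F_N)(p,Q\zeta)/Q\to0$ as $Q\to\infty$.*

At fixed $Q$ and $\eta$, the bound (b) decays like $\exp(-\eta\sqrt N/Q)$, up to a power of $N$. Part (c) covers weak disorder with a loss comparable to, or smaller than, the scattering rate $Q^2$. There (b) alone would need $N\gtrsim Q^{-2}$.

The two bounds combine into one statement. The natural size of $F-z$ is $\Gamma=\min(Q,Q^2)$. Given $\delta,\varepsilon>0$, there is an $N_0$ depending only on $\delta$, $\varepsilon$ and $A$ such that
$$|F-F_N|\le\varepsilon\,\Gamma\quad\text{for all }Q,\ p,\ e,\quad\text{whenever }\eta\ge\delta\Gamma\text{ and }N\ge N_0+J .\tag{13}$$
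To see this, use (b) for $Q\ge1$, and (c) with $\gamma=A/\delta$ for $Q\le1$.

*Proof of Theorem 2.* Put
$$\psi=g^{-1}(H-z)^{-1}\Omega,\qquad \tilde\psi=g_N^{-1}(H_N-z)^{-1}\Omega .$$
Their vacuum components are $\psi_0=\tilde\psi_0=\Omega$. The vacuum components of their equations give $F=z+Qa\psi_1$ and $F_N=z+Qa\tilde\psi_1$. For $1\le n\le N$ both vectors satisfy
$$(K-z)\psi_n=Qa^\dagger\psi_{n-1}+Qa\psi_{n+1}.\tag{14}$$

Let $(\cdot,\cdot)$ be the pairing without complex conjugation. Pair (14) for $\psi$ with $\tilde\psi_n$, pair (14) for $\tilde\psi$ with $\psi_n$, and subtract. This shows that the right side of
$$F-F_N=Q\big[(a\psi_n,\tilde\psi_{n-1})-(\psi_{n-1},a\tilde\psi_n)\big],\qquad1\le n\le N+1,\tag{15}$$
does not depend on $n$. Its value at $n=1$ proves the identity.

Write $u_n=\|\psi_n\|$ and $T_n^2=\sum_{k\ge n}u_k^2$, and use tildes for $\tilde\psi$. For $n\ge1$, the part of $\psi$ in the sectors $k\ge n$ is the resolvent of the compressed $H$ applied to $Qa^\dagger\psi_{n-1}$. Taking the imaginary part gives the energy balance
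$$\eta T_n^2\le Q\,\|a\psi_n\|\,u_{n-1}\le Q\sqrt n\,u_nu_{n-1}.\tag{16}$$
The same holds for $\tilde\psi$, because $H_N$ is self-adjoint.

(a) By (16), $T_n\le(Q\sqrt n/\eta)\,u_{n-1}$. Hence $u_n,\tilde u_n\le\sqrt{n!}\,(Q/\eta)^n$. Insert this in (15) with $n=N+1$.

(b) Put $b=Q\sqrt{N+1}/\eta$. For $1\le n\le N$, (16) gives
$$T_{n+1}^2\le T_n^2\le\tfrac b2\big(T_{n-1}^2-T_{n+1}^2\big).$$
So $T^2_{n+1}\le T^2_{n-1}/(1+2/b)$. Also $T_0^2\le1+Q^2/\eta^2$. Finally, (15) with $n=N+1$ and the Cauchy–Schwarz inequality give $|F-F_N|\le Q\sqrt{N+1}\,T_N\tilde T_N$.

(c) This is proved in the Appendix.

(d) Both $H/Q$ and $H_N/Q$ converge to $-(a+a^\dagger)$ on a core of that operator, and hence in the strong resolvent sense. So $Qg$ and $Qg_N$ have the same nonzero limit, the Stieltjes transform of the standard Gaussian at $\zeta$. Now use (1) and (8). ∎

### 4.2. Lossless media

**Corollary 3.** *Fix $Q$ and $p$.*

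*(i) Let $\eta_N=QN^{-1/4}$. Then $F_N(p,Qe+i\eta_N)\to F(p,Qe+i0)$ at every real $e$ for which the latter limit exists. It exists for almost every $e$.*

*(ii) Suppose $\nu=\mu(\{0\})>0$. Then $g$ and $g_N$ extend to entire functions of $z$, and for every real $z$*
$$|g-g_N|\le\frac{14}{\nu^4Q}\,e^{-\nu N/5}.$$
*Moreover $F_N\to F$ at every real $z$.*

Case (ii) includes a periodic sample of any side $L$, for which $\nu=L^{-3}\int C$, provided $\int C>0$.

*Proof.* (i) The bound in Theorem 2(b) tends to zero when $\eta=\eta_N$. The function $F$ maps the upper half plane into itself, so by Fatou's theorem it has finite boundary values almost everywhere.

(ii) The modes with $t>1-\nu$ have zero momentum and are the softest. They affect neither $K$ nor $K_N$. They therefore act as an independent Gaussian shift of $z$, with variance $\nu Q^2$ and density $f$.

Let $g^\circ,g_N^\circ$ be the Green functions built on $\mathcal F_{1-\nu}$. Then $g=f*g^\circ$ and $g_N=f*g_N^\circ$. Shifting the contour, as in [14], continues these to entire functions. For real $z$ and any $\eta>0$,
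$$(g-g_N)(z)=\int dv\,f(v+i\eta)\,(g^\circ-g^\circ_N)(z+v+i\eta).$$

We have $\int|f(v+i\eta)|\,dv=e^{\eta^2/2\nu Q^2}$ and $|g^\circ-g_N^\circ|\le\eta^{-2}|F^\circ-F_N^\circ|$. The proof of Theorem 2(b) applies unchanged on $\mathcal F_{1-\nu}$. Taking $\eta=\frac12\nu Q\sqrt{N+1}$ gives
$$|g-g_N|\le\frac{4}{\nu^2Q\sqrt{N+1}}\Big(1+\frac{2}{\nu^2}\Big)e^{\nu(N+1)/8}(1+\nu)^{-\lfloor N/2\rfloor}.$$
The stated bound follows from $1+\nu\ge2^\nu$.

On the real axis, $\operatorname{Im}g/\pi$ is the convolution of $f$ with a probability measure. Hence $g\neq0$ there, and $F_N\to F$. ∎

## 5. Effective dielectric constant for overlapping spheres

As in [1], we take the Gaussian medium whose covariance is the normalized overlap of two unit spheres. Then $C\ge0$ and $\int C=4\pi/3$, so all the results above apply, with $A=5/6$.

Theorem 2(a) shows that level 1 is exact at one loop and level 2 at two loops. We now show that the step from level 1 to level 2 is needed.

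Set $p=0$ and $G_0(k)=(k^2-z)^{-1}$. Let $\Xi(z)$ be the coefficient of $Q^4$ in $F-F_1$. The two-loop terms of $F$ and $F_1$ differ only in the propagator that carries both modes, so
$$\Xi(z)=\iint_{|q|<|k|}\mu(dq)\,\mu(dk)\,\big[G_0(k)+G_0(q)\big]^2\big[G_0(k+q)-G_0(k)\big].\tag{17}$$
This function is analytic off the half line $z\ge0$.

**Proposition 4.** *As $\kappa\downarrow0$,*
$$\Xi(-\kappa^2)=\Big(\frac19-\frac{16}{27\pi^2}+o(1)\Big)\ln\frac1\kappa .$$
*In particular $\Xi$ does not vanish identically, and equation (2) is not exact at two loops.*

*Proof.* Write the radial distribution of $\mu$ as $\rho(k)k^2dk$. The function $\rho$ is bounded and continuous, and $\rho(0)=2/3\pi$. With $|q|=rk$,
$$\Xi(-\kappa^2)=\int_0^\infty\frac{dk}k\int_0^1dr\,\rho(k)\rho(rk)\,h(r,\kappa/k),$$
where
$$h(r,v)=r^2\Big[\frac1{r^2+v^2}+\frac1{1+v^2}\Big]^2\Big[\Big\langle\frac1{|n+rn'|^2+v^2}\Big\rangle-\frac1{1+v^2}\Big]$$
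and the angle brackets average over the unit vector $n'$.

At $v=0$ this average equals $r^{-1}\operatorname{artanh}r$, which bounds it for all $v$. For $r\le\frac12$ the last bracket is $O(r^2)$ uniformly in $v$, because the term linear in $r$ averages to zero. Consequently
$$|h(r,v)|\le c\,\big(1+|\ln(1-r)|\big)\min(1,v^{-4}).$$
The regions $k<\kappa$ and $k>1$ therefore give bounded contributions. In the remaining region substitute $k=\kappa^\theta$. Dominated convergence gives $\Xi/\ln(1/\kappa)\to\rho(0)^2I$, where
$$I=\int_0^1\frac{(1+r^2)^2}{r^2}\Big(\frac{\operatorname{artanh}r}r-1\Big)dr
=\sum_{j\ge1}\frac1{2j+1}\Big(\frac1{2j-1}+\frac2{2j+1}+\frac1{2j+3}\Big)=\frac{\pi^2}4-\frac43 .$$
Multiplying by $\rho(0)^2=4/9\pi^2$ gives the result. ∎

The two-loop logarithm used for comparison in [1] has a coefficient of magnitude $1/9$. The discrepancy in Proposition 4 is about 46% of this. So the numerical agreement reported there is not an identity between two-loop terms. Every level $N\ge2$ has the exact two-loop term.

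## 6. Final remarks

Equation (2) is the first member of a hierarchy of closed flows that converges to the exact effective dielectric constant. Each member is the exact solution of a self-adjoint problem, and this gives both causality and the error bounds.

Parts (a)–(c) of Theorem 2 use only that $H_N$ is self-adjoint and agrees with $H$ on states with at most $N$ modes. Part (d) and Corollary 3(ii) also use that the softer modes are resummed. A plain truncation of Fock space, of the kind used in [15], fails (d): as $Q\to\infty$ it gives a rational function of $\zeta$.

Some questions remain open. In the infinite lossless medium we obtain no rate of convergence, and the loss is removed together with the limit $N\to\infty$. The constants in (c) are far from optimal. The kernel of $\Sigma_t$ depends on $2(N-1)$ momenta, so the cost of solving (6) grows quickly with $N$, and we have not solved it numerically. We have not treated non-Gaussian media, or the reciprocal flow for the intensity proposed in [1].

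## Appendix: The weak disorder bound

We prove Theorem 2(c). The gain over (b) comes from a smoothing estimate in the sense of Kato [16].

**Lemma.** *For $\operatorname{Im}w>0$ and $n\ge1$,*
$$\|a(K-w)^{-1}a^\dagger\|_{\mathcal F^{n-1}}\le An,\qquad \|a(K-w)^{-1}\|_{\mathcal F^n\to\mathcal F^{n-1}}^2\le\frac{An}{\operatorname{Im}w}.$$

*Proof.* Write $(k^2-w)^{-1}=\int e^{ik\cdot x}\mathcal G(x)\,dx$, where $|\mathcal G(x)|\le1/4\pi|x|$. The first operator is the sum of one diagonal term and $n-1$ exchange terms.

The diagonal term multiplies by $\int e^{ik\cdot x}\mathcal G(x)C(x)\,dx$, with $k$ depending on $\sigma$. Splitting the integral at $|x|=1$ bounds it by $A$.

An exchange term acts on one mode, with the others fixed. Its bilinear form is
$$\int e^{ik\cdot x}\mathcal G(x)\hat f_1(x)\hat f_2(x)\,dx,\qquad \hat f(x)=\int f(y)e^{-iq(y)\cdot x}dy.$$
We have $\|\hat f\|_\infty\le\|f\|$. We also have $\|\hat f\|_2^2\le\|C\|_1\|f\|^2$, because the map $f\mapsto\hat f$ composed with its adjoint is convolution with $C$. The same splitting bounds the form by $A\|f_1\|\|f_2\|$.

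The second estimate follows by taking the imaginary part of the first operator. ∎

Put $v_n=\|a\psi_n\|/(AQn)$. The next three steps apply equally to $\psi$ and $\tilde\psi$.

**Step 1: a recursion.** For $1\le n\le N$ and $\kappa>0$, subtract $i\kappa\psi_n$ from both sides of (14) and apply $a(K-z-i\kappa)^{-1}$. The Lemma gives
$$\|a\psi_n\|\le AQn\,u_{n-1}+\sqrt{An/\kappa}\,\big(Q\|a\psi_{n+1}\|+\kappa u_n\big).$$
Optimizing over $\kappa$, and rewriting (16), we obtain
$$v_n\le u_{n-1}+\sqrt{8u_nv_{n+1}},\qquad T_n^2\le\gamma n\,v_nu_{n-1}.\tag{18}$$

**Step 2: an a priori bound.** Let $Z_n=\max(1,v_n/16T_0)$. Since $u_n\le T_0$, (18) gives $Z_n\le\sqrt{Z_{n+1}}$. The trivial bound on $a$ gives $Z_{N+1}\le2+1/Q$. By the definition of $J$,
$$v_n\le32\,T_0\qquad\text{for }1\le n\le N+1-J.\tag{19}$$
In particular $T_0^2=1+T_1^2\le1+32\gamma T_0$. Since $T_0\ge1$, this gives $T_0\le1+32\gamma$.

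**Step 3: a decreasing quantity.** By (18), $v_n\le u_{n-1}+4u_n+\frac12v_{n+1}$, and therefore
$$v_n^2\le34\,(u_{n-1}^2+u_n^2)+\tfrac12v_{n+1}^2 .$$
Define
$$W_n=69\,(T_{n-1}^2+T_n^2)-v_n^2,\qquad d_n=u_{n-1}^2+v_n^2 .$$
For $1\le n\le N$, the last inequality and (18) give
$$W_n-W_{n+1}\ge d_n,\qquad -d_n\le W_n\le69\,(1+\gamma n)\,d_n .$$

The upper bound on $W_n$ implies $W_{n+1}\le\big[1-1/(69(1+\gamma n))\big]W_n$. Since $W_1\le138\,T_0^2$, comparison of the resulting sum with an integral gives
$$W_{M+1}\le138\,T_0^2\,\vartheta,\qquad\vartheta=\Big(1+\frac{\gamma M}{1+\gamma}\Big)^{-1/(69\gamma)}.$$

The lower bound on $W_n$ implies $-W_n\le\frac12(-W_{n+1})$. Since $3M+1\le N+1-J$, (19) gives
$$-W_{2M+1}\le2^{-M}v_{3M+1}^2\le1024\cdot2^{-M}\,T_0^2 .$$
Because $2^{-M}\le e^{-M/69}\le\vartheta$, we conclude that
$$\sum_{n=M+1}^{2M}d_n\le W_{M+1}-W_{2M+1}\le1162\,(1+32\gamma)^2\,\vartheta .$$

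**Conclusion.** By (15),
$$\frac{|F-F_N|}n\le AQ^2\big(v_n\tilde u_{n-1}+\tilde v_nu_{n-1}\big)\le\tfrac12AQ^2\,(d_n+\tilde d_n).$$
Sum over $M<n\le2M$ and use $\sum1/n\ge\frac12$. This gives $|F-F_N|\le2324\,AQ^2(1+32\gamma)^2\vartheta$, which proves (c). ∎
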